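# Uniformly valid Normal Forms and a third-order obstacle in the perturbed Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Normal Form expansion of multiple-front solutions of the perturbed Burgers equation has been known through first order, with only numerical evidence that the correction is bounded. We construct exact multiple-front solutions of the perturbed equation, for any number of fronts, and expand them to every order, with terms and remainders that are bounded in the whole $x$-$t$ plane. A cubic combination, $\Delta$, of the coefficients of the perturbation decides whether the Normal Form remains integrable: (*i*) If $\Delta=0$, an explicit integrable Normal Form is valid in all orders and for all times; (*ii*) If $\Delta\ne0$, it is valid for $|t|\ll|\varepsilon|^{-3}$, and no Normal Form built from symmetries follows a generic three-wave solution up to $|t|=|\varepsilon|^{-3}$. The first-order correction is found explicitly.

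## 1. Introduction

Weak shocks in a dissipative medium are governed, at leading order, by the Burgers equation [1,2]. The Hopf-Cole transformation [3] linearizes this equation and yields solutions in which several fronts merge into one. The next order adds a perturbation with four coefficients, $\alpha_1,\dots,\alpha_4$, and a small parameter, $\varepsilon$ (see Eq. (4.1)). The method of Normal Forms [4,5] seeks the solution as a series whose zero-order term evolves under a combination of symmetries of the Burgers equation. In its standard version, the method meets an obstacle to integrability in first order, unless $\gamma\equiv2\alpha_1-\alpha_2-2\alpha_3+\alpha_4$ vanishes [6,7].

Veksler and Zarmi [8,9] observed that the standard first-order correction is, in addition, generally unbounded for multiple-front solutions. By allowing the correction to depend explicitly on $x$ and $t$, they obtained an integrable first-order Normal Form for every perturbation. Their correction was computed numerically and appeared to be bounded for one and two waves. The lack of a proof is noted in [8] and again in [10], where the procedure is expected to extend to higher orders. These works also leave open whether the series approximates a true solution.

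Related results concern other settings. The initial value problem for asymptotically linearizable equations has been solved rigorously up to errors of order $\varepsilon^2$ [11]. Integrable viscous conservation laws have been classified formally through a finite order [12]. Merging shocks defined for all times are known for second-order parabolic conservation laws [13-16]. For the KdV-Burgers equation, existence and stability of single fronts are well studied [17,18], and the merger of two fronts has been examined numerically [19]. The equation treated here is dispersive and, in general, neither conservative nor asymptotically linearizable.

We show that the outcome of the program of [8] is decided by

$$\Delta=\alpha_4(\alpha_3-\alpha_2)(\alpha_3-2\alpha_2).$$

When $\Delta=0$, the program succeeds in all orders. For small $\varepsilon$, each multiple-front solution of an explicit integrable Normal Form is then the zero-order term of an exact solution, uniformly in the plane. When $\Delta\neq0$, exact solutions and uniform expansions still exist, but the phases of the waves must be allowed to drift at a rate $O(\varepsilon^3)$. No choice of Normal Form or of wave numbers can absorb this drift for generic three-wave solutions.

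Two observations lead to these results. First, the geometric mean of any two exponential waves yields an exact positive eigenfunction of the linearized operator, and these eigenfunctions control every driving term that is confined to the fronts. Second, the perturbed equation is a conservation law up to a source proportional to $\varepsilon^3\Delta$. We also borrow standard ideas: the integrated perturbation [20], exponential weights [21], and the dependence of the speed of a nonconservative shock on its profile [22].

Sections 2 and 3 review the multiple-wave solutions and the symmetries. The Normal Form is derived in Section 4, and the homological equation is solved in Section 5. In Section 6, we construct the exact solutions and their expansions; the result is Eqs. (6.8)-(6.10). Section 7 gives the first-order term and compares it with earlier work. In Section 8, we establish the third-order obstacle, Eq. (8.11).

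## 2. Multiple-wave solutions of the Burgers equation

The unperturbed equation is

$$u_t=2uu_x+u_{xx}.\tag{2.1}$$

Fix $M\ge1$ and wave numbers $k_0<k_1<\dots<k_M$. Write $d_l=k_l-k_{l-1}$ and $d=\min d_l$. For given phases $\Theta_i(t)$, define

$$\theta_i=k_ix+\Theta_i(t),\qquad\psi=\sum_{i=0}^Me^{\theta_i},\qquad p_i=\frac{e^{\theta_i}}{\psi},\qquad u=\frac{\psi_x}{\psi}=\sum_ik_ip_i.\tag{2.2}$$

With $\Theta_i=k_i^2t+\delta_i$, this is the $M$-wave solution of Eq. (2.1). (In [8], $k_0=0$.) On the line $\theta_i=\theta_j$ one then has

$$\theta_l-\theta_i=(k_l-k_i)(k_l-k_j)\,t+\text{const}.\tag{2.3}$$

Hence, for $t\to-\infty$ there are $M$ fronts, formed by the adjacent pairs $(i,i+1)$. For $t\to+\infty$ there is one, formed by the pair $(0,M)$.

The following relations hold for arbitrary phases. With $P_l=\sum_{i\ge l}p_i$, $1\le l\le M$,

$$\partial_xp_i=(k_i-u)p_i,\qquad u_x=\sum_{i<j}(k_j-k_i)^2p_ip_j,\qquad u_t=\partial_x\sum_ip_i\Theta_i',\tag{2.4}$$

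$$u=k_0+\sum_ld_lP_l,\qquad\partial_xP_l=\sum_{i<l\le j}(k_j-k_i)p_ip_j.\tag{2.5}$$

In particular, each $P_l$ increases from 0 to 1 as $x$ grows. We measure confinement to the fronts by the weight

$$h=\sum_{i<j}\sqrt{p_ip_j}.\tag{2.6}$$

It is bounded, and satisfies $ch^2\le u_x\le Ch^2$ and $P_l(1-P_l)\le h^2$.

Through Section 7, the positive constants $c$ and $C$, and the meaning of "small $\varepsilon$", depend only on the $\alpha_i$, on $M$, on bounds for $|k_i|$ and $1/d$, and on the order of the expansion. They do not depend on the shifts $\delta_i$, so the collisions may be arbitrarily far apart.

All derivatives of $\ln p_i$ with respect to the $\theta_j$ are bounded. Consequently, *every $\theta$-derivative of $p_i$, $P_l$, $1-P_l$, $\partial_xP_l$, $u_x$ or $h$, or of a product or ratio of these, is bounded by a constant times the function itself.* This will be used repeatedly.

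## 3. Symmetries and dispersion relations

The symmetries of Eq. (2.1) that enter the Normal Form are $S_n=\partial_xG_n$, with $G_n=\psi^{-1}\partial_x^n\psi$. They are differential polynomials in $u$. For example,

$$G_1=u,\qquad G_2=u^2+u_x,\qquad G_3=u^3+3uu_x+u_{xx}.\tag{3.1}$$

For $u$ of Eq. (2.2), $G_n=\sum_ik_i^np_i$. By Eq. (2.4), the integrable equation $u_t=\sum_nc_nS_n[u]$ is therefore solved by Eq. (2.2) with

$$\Theta_i=\Omega(k_i)\,t+\delta_i,\qquad\Omega(k)=\sum_nc_nk^n.\tag{3.2}$$

Thus, a Normal Form is specified by its dispersion relation, $\Omega$. The front $(i,j)$ lies along $x=-v_{ij}t+\text{const}$, where $v_{ij}$ is a divided difference:

$$v_{ij}=\Omega[k_i,k_j]=\frac{\Omega(k_j)-\Omega(k_i)}{k_j-k_i}.\tag{3.3}$$

A three-wave solution has four fronts. The recursion for divided differences gives, for any $\Omega$,

$$Z(v)\equiv v_{01}-v_{12}+v_{23}-v_{03}=(k_0-k_2)(k_1-k_3)\,\Omega[k_0,k_1,k_2,k_3].\tag{3.4}$$

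## 4. A balance law and the Normal Form in all orders

The perturbed equation, which we treat as exact, is

$$w_t=2ww_x+w_{xx}+\varepsilon\left(3\alpha_1w^2w_x+3\alpha_2ww_{xx}+3\alpha_3w_x^2+\alpha_4w_{xxx}\right).\tag{4.1}$$

Set $\beta=3(\alpha_3-\alpha_2)$ and, for small $|\varepsilon w|$, define

$$\nu(w)=1+3\varepsilon\alpha_2w,\qquad\rho(w)=\exp\int_0^w\frac{\varepsilon\beta}{\nu(y)}\,dy,\qquad\kappa(w)=\int_0^w\rho(y)\,dy.\tag{4.2}$$

Differentiation gives

$$(\rho\nu)'=3\varepsilon\alpha_3\rho,\qquad\rho''=9\varepsilon^2(\alpha_3-\alpha_2)(\alpha_3-2\alpha_2)\,\rho/\nu^2.\tag{4.3}$$

From now on, $\Omega$ denotes the particular function defined by

$$\Omega(\kappa(w))=\int_0^w(2y+3\varepsilon\alpha_1y^2)\rho(y)\,dy.\tag{4.4}$$

Multiply Eq. (4.1) by $\rho(w)$, and use the identities

$$\rho\,(\nu w_{xx}+3\varepsilon\alpha_3w_x^2)=\partial_x(\rho\nu w_x),\qquad\rho w_{xxx}=\partial_x\left(\rho w_{xx}-\tfrac12\rho'w_x^2\right)+\tfrac12\rho''w_x^3.$$

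In terms of $z=\kappa(w)$, and with $\Omega(z)=z^2+\varepsilon\Omega_*(z)$, Eq. (4.1) becomes

$$z_t=\partial_x\left\{z^2+z_x+\varepsilon\alpha_4z_{xx}+\varepsilon E\right\}+\varepsilon^3\Delta\,D,\tag{4.5}$$

where

$$E=\Omega_*(z)+3\alpha_2wz_x-\frac{3\varepsilon\alpha_4\beta}{2\nu\rho}z_x^2,\qquad D=\frac{9z_x^3}{2\nu^2\rho^2},\tag{4.6}$$

$$\Delta=\alpha_4(\alpha_3-\alpha_2)(\alpha_3-2\alpha_2).\tag{4.7}$$

Here $w=\kappa^{-1}(z)$, and no terms have been neglected.

For the dispersion relation of the Normal Form we take the flux, $\Omega$. Since $\varepsilon^2\Omega(k)$ is an analytic function of $\varepsilon k$, the series $\Omega(k)=k^2+\sum_{n\ge1}\varepsilon^n\mu_nk^{n+2}$ converges for small $|\varepsilon k|$. The Normal Form is

$$u_t=S_2[u]+\sum_{n\ge1}\varepsilon^n\mu_nS_{n+2}[u].\tag{4.8}$$

Inserting $\kappa^{-1}(k)=k-\frac12\varepsilon\beta k^2+\frac16\varepsilon^2\beta(2\beta+3\alpha_2)k^3+\dots$ in $\Omega'(\kappa(w))=2w+3\varepsilon\alpha_1w^2$, one finds

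$$\mu_1=\alpha_1+\alpha_2-\alpha_3,\qquad\mu_2=\tfrac34(\alpha_3-\alpha_2)(2\alpha_3-\alpha_2-3\alpha_1).\tag{4.9}$$

The coefficient $\mu_1$ is the nonstandard one proposed in [8].

## 5. Bounded solutions of the homological equation

If a correction to $u$ is written as $\varphi_x$, the linearization of Eq. (2.1) becomes $\partial_xL\varphi=0$. We shall invert the two operators

$$L=\partial_t-2u\,\partial_x-\partial_x^2,\qquad L_\varepsilon=L-\varepsilon\alpha_4\partial_x^3.\tag{5.1}$$

Let $H^m_{ul}$ be the space normed by the supremum of the Sobolev $H^m$ norms over all unit squares of the $x$-$t$ plane. (For functions of $t$ alone, unit intervals are used.) For $m\ge2$, it is an algebra of bounded Hölder continuous functions, on which composition with a smooth function is a smooth map. Fix an integer $s\ge4$. We call the phases *admissible* if

$$\Theta_i(0)=\delta_i,\qquad\Theta_i'=\Omega(k_i)+r_i(t),\qquad\|r_i\|_{H^s_{ul}}\le|\varepsilon|.\tag{5.2}$$

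Then $e_i\equiv\Theta_i'-k_i^2=O(\varepsilon)$, and the derivatives of $\Theta_i$ of orders $1,\dots,s$ are bounded. All estimates below are uniform over admissible phases.

For $0\le m\le s$, define the norms

$$\|F\|_{X^m}=\|F/h\|_{H^m_{ul}},\qquad\|\varphi\|_{Y^m}=\|\varphi\|_{X^m}+\|\varphi_x\|_{X^m}+\|\varphi_{xx}\|_{X^m}.\tag{5.3}$$

By the last remark of Section 2, the first is equivalent to $\sup_Q\|F\|_{H^m(Q)}/h_Q$, where $h_Q$ is the value of $h$ at the center of the unit square $Q$.

For any function $\chi$, direct differentiation yields

$$L\left(\frac\chi\psi\right)=\frac{\chi_t-\chi_{xx}}\psi-\frac\chi\psi\sum_lp_le_l.\tag{5.4}$$

The choice $\chi=e^{(\theta_i+\theta_j)/2}$ gives the identity on which the analysis rests:

$$L\sqrt{p_ip_j}=\left\{\frac{(k_i-k_j)^2}4+\frac{e_i+e_j}2-\sum_lp_le_l\right\}\sqrt{p_ip_j}.\tag{5.5}$$

For small $\varepsilon$, therefore, $Lh\ge(d^2/8)h$.

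Let $F\in X^m$, $2\le m\le s$. With $\varphi=hy$, the equation $L\varphi=F$ reads

$$y_t-y_{xx}-2(u+h_x/h)\,y_x+(Lh/h)\,y=F/h.$$

Its coefficients are bounded, and that of $y$ is at least $d^2/8$. By the maximum principle, it has exactly one solution that is bounded in the whole plane, namely, the limit of the solutions with zero data at $t=t_0\to-\infty$. This solution obeys

$$|\varphi|\le\frac8{d^2}\,h\,\sup\frac{|F|}h.\tag{5.6}$$

The third derivative in $L_\varepsilon$ is a singular perturbation, which destroys the maximum principle. To handle it, and to estimate derivatives, we use the constant-coefficient operator

$$\mathcal R_\varepsilon=(\partial_t-\partial_x^2-\varepsilon\alpha_4\partial_x^3+\Lambda)^{-1},\qquad\Lambda=R^2+R+2,$$

where $R-1$ is a bound for $|\partial_t\ln h|$ and $|\partial_x\ln h|$. On the space $e^{at+bx}L^2(\mathbb R^2)$, with $|a|,|b|\le R$, it is the Fourier multiplier $1/\lambda_\varepsilon$, where

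$$\lambda_\varepsilon=\Lambda+a+i\omega-\zeta^2-\varepsilon\alpha_4\zeta^3,\qquad\zeta=b+i\eta.$$

For small $\varepsilon$,

$$\operatorname{Re}\lambda_\varepsilon=\Lambda+a-b^2+\eta^2-\varepsilon\alpha_4(b^3-3b\eta^2)\ge\tfrac12(1+\eta^2).$$

Hence $|\zeta^j/\lambda_\varepsilon|\le C$ for $j\le2$. Moreover, $\zeta^j(1/\lambda_\varepsilon-1/\lambda_0)=\varepsilon\alpha_4\zeta^{j+3}/(\lambda_\varepsilon\lambda_0)$ is $O(\varepsilon)$ for $j\le1$.

On compactly supported functions, a shift of contours shows that these multipliers act independently of $a$ and $b$. Choosing $a,b=\pm R$, we see that their norms from $L^2(Q')$ to $L^2(Q)$ carry a factor $e^{-R\,\mathrm{dist}}$, where $\mathrm{dist}=|t_Q-t_{Q'}|+|x_Q-x_{Q'}|$. Since $h_{Q'}\le e^{(R-1)\mathrm{dist}}h_Q$, we may sum over a lattice of squares $Q'$. This defines $\mathcal R_\varepsilon$ on $X^0$ as a convolution, which commutes with derivatives and inverts the differential operator on either side. As operators on $X^m$, $0\le m\le s$,

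$$\|\partial_x^j\mathcal R_\varepsilon\|\le C\quad(j\le2),\qquad\|\partial_x^j(\mathcal R_\varepsilon-\mathcal R_0)\|\le C|\varepsilon|\quad(j\le1).\tag{5.7}$$

The solution in Eq. (5.6) belongs to $X^0$ and satisfies

$$\varphi=\mathcal R_0\{F+(\Lambda-2u_x)\varphi\}+2\partial_x\mathcal R_0(u\varphi)=\mathcal R_0\{F+\Lambda\varphi+2u\varphi_x\}.$$

If $\varphi\in X^j$ with $j\le m$, the first form gives $\varphi_x\in X^j$. The second then gives $\varphi_{xx}\in X^j$, and the equation gives $\varphi_t\in X^j$. Thus $\varphi\in X^{j+1}$ if $j<m$. By induction, $L^{-1}$ is bounded from $X^m$ to $Y^m$.

Finally, any solution $\varphi\in Y^m$ of $L_\varepsilon\varphi=F$ has the form $\varphi=\mathcal R_\varepsilon\tilde F$, with $\tilde F=F+(\Lambda+2u\partial_x)\varphi\in X^m$. The equation is therefore equivalent to

$$A_\varepsilon\tilde F=F,\qquad A_\varepsilon=1-(\Lambda+2u\partial_x)\mathcal R_\varepsilon.$$

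By the preceding paragraph, $A_0$ has the bounded inverse $1+(\Lambda+2u\partial_x)L^{-1}$ on $X^m$. By Eq. (5.7), $\|A_\varepsilon-A_0\|\le C|\varepsilon|$, so a Neumann series inverts $A_\varepsilon$.

*Thus, for small $\varepsilon$, admissible phases and $F\in X^m$, $2\le m\le s$, each of the equations $L\varphi=F$ and $L_\varepsilon\varphi=F$ has a unique solution in $Y^m$, and*

$$\|\varphi\|_{Y^m}\le C\|F\|_{X^m}.\tag{5.8}$$

## 6. Elimination of secular behavior in all orders

We look for a solution of Eq. (4.5) in the form

$$z=u+\varphi_x,\tag{6.1}$$

with admissible phases and with $\varphi$ in the unit ball of $Y^m$, $2\le m\le s$.

The integral of the source, $D$, does not vanish between the fronts. We therefore split $D$ into a part to which Section 5 applies and a part that is assigned to the phases. The function

$$g=\frac D{u_x}=\frac9{2\nu^2\rho^2}\left(\frac{z_x}h\right)^3\frac{h^3}{u_x}$$

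belongs to $H^m_{ul}$ and depends smoothly on $\varphi$. Define

$$f_l(t)=d_l\int_{-\infty}^\infty g\,\partial_xP_l\,dx,\qquad B=\sum_ld_l\left\{(1-P_l)\int_{-\infty}^xg\,\partial_xP_l\,dx'-P_l\int_x^\infty g\,\partial_xP_l\,dx'\right\}.\tag{6.2}$$

Then $B_x=\sum_l(d_lg-f_l)\partial_xP_l$, and Eq. (2.5) gives

$$D=\partial_x\Big\{B+\sum_ip_i\,(f_1+\dots+f_i)\Big\}.\tag{6.3}$$

These quantities obey

$$\|f_l\|_{H^m_{ul}}+\|B\|_{X^m}\le C\|g\|_{H^m_{ul}}.\tag{6.4}$$

To see this, note that $|\partial_t^j(g\,\partial_xP_l)|\le C\,\partial_xP_l\sum_{j'\le j}|\partial_t^{j'}g|$ for $j\le m$, and that the positive function $\partial_xP_l$ varies by a bounded factor over a unit square. Divide the ranges of integration into unit intervals. The $t$-derivatives of orders $0,\dots,m$ of the two integrals in $B$ then have $L^2$ norms, over a unit time interval, of at most $C\|g\|P_l$ and $C\|g\|(1-P_l)$, respectively. This bounds $f_l$. It also bounds $B$ and its pure $t$-derivatives, because $P_l(1-P_l)\le Ch$. The remaining derivatives are bounded by the formula for $B_x$.

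Now insert Eqs. (6.1) and (6.3) in Eq. (4.5), and use Eq. (2.4) together with $\sum_ik_i^2p_i=u^2+u_x$. Eq. (4.5) is satisfied provided

$$L_\varepsilon\varphi=\varphi_x^2+\varepsilon\mathcal F(\varphi;\varepsilon),\qquad\mathcal F=\alpha_4u_{xx}+E-\sum_ip_i\Omega_*(k_i)+\varepsilon^2\Delta\,B,\tag{6.5}$$

and

$$r_i=\varepsilon^3\Delta\,(f_1+\dots+f_i),\qquad r_0=0.\tag{6.6}$$

The choice of the flux as the dispersion relation confines $\mathcal F$ to the fronts. Indeed,

$$\Omega_*(z)-\sum_ip_i\Omega_*(k_i)=\sum_i\Omega_*[z,k_i]\Big\{p_i\varphi_x+\sum_j(k_j-k_i)p_ip_j\Big\}$$

belongs to $X^m$. The other terms of $E$ contain the factor $z_x\in X^m$, and $B$ is controlled by Eq. (6.4). Hence, with the phases held fixed, $\mathcal F$ is a smooth function of $(\varphi,\varepsilon)$ with values in $X^m$, and each of its derivatives is uniformly bounded.

By Eq. (5.8), the map $\varphi\mapsto L_\varepsilon^{-1}(\varphi_x^2+\varepsilon\mathcal F)$ sends a ball $\|\varphi\|_{Y^s}\le C|\varepsilon|$ into itself, with Lipschitz constant $O(\varepsilon)$. For every admissible $r=(r_i)$, Eq. (6.5) thus has a unique solution, $\varphi[r]$, in this ball. If $\Delta=0$, Eq. (6.6) is solved by $r=0$.

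If $\Delta\ne0$, we solve Eq. (6.6) by the Schauder-Tychonoff theorem: a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point. The admissible $r$ form a convex set, which is compact in the topology of locally uniform convergence. Evaluated at $\varphi[r]$, the right-hand side of Eq. (6.6) has $H^s_{ul}$ norm at most $C|\Delta||\varepsilon|^3\le|\varepsilon|$. It therefore maps this set into itself.

To check continuity, let $r^{(j)}\to r$. The phases converge locally uniformly. By the bound in $Y^s$, any subsequence of $\varphi[r^{(j)}]$ has a further subsequence that converges locally uniformly, together with two $x$-derivatives. By weak lower semicontinuity of the local norms, the limit lies in the ball associated with $r$. The integrals in Eq. (6.2) converge as well, because $g$ is bounded and $\partial_xP_l$ decays exponentially in $x$, uniformly in $j$ for bounded $t$. The limit therefore solves Eq. (6.5) in the sense of distributions, and by uniqueness it is $\varphi[r]$. Hence the $f_l$ converge locally uniformly to their values at $r$. The map is continuous, and a fixed point exists.

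Since $s\ge4$, $w=\kappa^{-1}(u+\varphi_x)$ is a classical solution of Eq. (4.1) in the whole plane.

To expand it through order $N$, take $s=N+4$. As in any Normal Form expansion, the phases are kept intact, and only the explicit dependence on $\varepsilon$ is expanded. Substituting $\varphi=\sum_{n\geq1}\varepsilon^n\varphi_n$ in Eq. (6.5) gives the homological equations

$$L\varphi_n=\alpha_4\partial_x^3\varphi_{n-1}+\sum_{j=1}^{n-1}\partial_x\varphi_j\,\partial_x\varphi_{n-j}+\mathcal F_{n-1},\qquad\varphi_0=0.\tag{6.7}$$

Here $\mathcal F_{n-1}$ is the coefficient of $\varepsilon^{n-1}$ in $\mathcal F(\sum_j\varepsilon^j\varphi_j;\varepsilon)$, and involves only $\varphi_1,\dots,\varphi_{n-1}$. Each step loses one derivative, so Eq. (5.8) gives $\|\varphi_n\|_{Y^{s+1-n}}\le C$ for $n\le N$.

By Taylor's theorem, the sum through order $N$ satisfies Eq. (6.5) with an error $O(\varepsilon^{N+1})$ in $X^4$. The Lipschitz estimate, now used in $Y^4$, shows that this sum differs from $\varphi$ by $O(\varepsilon^{N+1})$ in $Y^4$. Let $u^{(n)}$ be the coefficient of $\varepsilon^n$ in $\kappa^{-1}(u+\sum_j\varepsilon^j\partial_x\varphi_j)$. It is a polynomial in $u$ and the $\partial_x\varphi_j$. We have proved the first main result.

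*For any $\alpha_1,\dots,\alpha_4$, any $k_0<\dots<k_M$ and any $N\geq1$, there are $\varepsilon_0,C>0$ with the following property. For $|\varepsilon|\le\varepsilon_0$ and arbitrary shifts $\delta_i$, Eq. (4.1) has a classical solution $w$ that satisfies, for all $x$ and $t$,*

$$\Big|w-u-\sum_{n=1}^N\varepsilon^nu^{(n)}\Big|\le C|\varepsilon|^{N+1},\qquad|u^{(n)}|\le C,\tag{6.8}$$

$$|\partial_x^j(\kappa(w)-u)|\le C|\varepsilon|\,h\qquad(j=0,1,2).\tag{6.9}$$

*Here $u$ is given by Eq. (2.2), with*

$$\Theta_i(0)=\delta_i,\qquad|\Theta_i'-\Omega(k_i)|\le C|\Delta|\,|\varepsilon|^3.\tag{6.10}$$

*In particular, if $\Delta=0$, then $u$ is exactly the $M$-wave solution of the integrable Normal Form, Eq. (4.8).*

## 7. Comparison with first-order results

Let $\sigma=\alpha_4-\mu_1$. By Eqs. (3.1), (4.6) and (4.9), the first of Eqs. (6.7) is

$$L\varphi_1=\alpha_4u_{xx}+3\alpha_2uu_x+\mu_1(u^3-G_3)=\sigma(u_{xx}+uu_x)-\gamma\,uu_x.\tag{7.1}$$

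The right-hand side also equals $(-\alpha_1+2\alpha_2+\alpha_3-2\alpha_4)uu_x+\sigma S_2$. Hence the $x$-derivative of Eq. (7.1) is Eq. (6.11) of [8], the equation solved there numerically. Both $uu_x$ and $S_2$ belong to $X^s$. By Eq. (5.8), *each of the driving terms $\partial_x(uu_x)$ and $\partial_xS_2$ admits a response that is bounded in the whole plane, for any number of waves.* This is the statement left unproved in [8,10].

The response can be written explicitly. Take first the unperturbed phases, $e_i=0$. Eq. (5.4) gives $Lp_i=0$, so that $L(p_i\ln p_i)=-(\partial_xp_i)^2/p_i$. Since $u_x=\sum p_i(k_i-u)^2$ and $u_{xx}=\sum p_i(k_i-u)^3$,

$$L\Big(-\sum_ik_ip_i\ln p_i\Big)=\sum_ik_ip_i(k_i-u)^2=u_{xx}+uu_x.\tag{7.2}$$

By Eq. (5.4) and Duhamel's formula for the heat equation, $L\Gamma=uu_x$ is solved by

$$\Gamma(p)=\int_0^\infty\!\!\int_{-\infty}^\infty\frac{e^{-y^2/4\tau}}{\sqrt{4\pi\tau}}\;\Psi_y\,\partial_y^2\ln\Psi\;dy\,d\tau,\qquad\Psi=\sum_ip_ie^{k_iy-k_i^2\tau}.\tag{7.3}$$

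The factor $\Psi_y\,\partial_y^2\ln\Psi$, and each of its $\theta$-derivatives, is bounded by

$$C\sum_{i<j}\sqrt{p_ip_j}\;e^{(k_i+k_j)y/2-(k_i^2+k_j^2)\tau/2}.$$

Integration over $y$ turns each exponential into $e^{-(k_i-k_j)^2\tau/4}$. Thus the integral converges, and $\Gamma$ is $O(h)$ together with all its $\theta$-derivatives. So is $p_i\ln p_i$, since it and its $\theta$-derivatives are bounded by $C(1+|\ln p_i|)p_i(1-p_i)$.

For the perturbed phases, the function

$$\Phi=-\sigma\sum_ik_ip_i\ln p_i-\gamma\,\Gamma(p)\tag{7.4}$$

satisfies Eq. (7.1) up to the term $\sum_ie_i\,\partial\Phi/\partial\theta_i$, which is $O(\varepsilon)$ in $X^s$. By Eq. (5.8), $\varphi_1=\Phi+O(\varepsilon)$ in $Y^s$. Also, $u^{(1)}=-\frac12\beta u^2+\partial_x\varphi_1$.

Both $u$ and $\Phi_x$ are globally Lipschitz functions of the $\theta_i$. Using Eq. (6.10), we may therefore replace the phases by those of the Normal Form. *With $u$ and $\Phi$ evaluated at $\Theta_i=\Omega(k_i)t+\delta_i$, the solution of Section 6 obeys, for all $x$ and $t$,*

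$$\left|w-u-\varepsilon\left\{\tfrac32(\alpha_2-\alpha_3)u^2+\Phi_x\right\}\right|\le C\left(\varepsilon^2+|\Delta|\,|\varepsilon|^3|t|\right).\tag{7.5}$$

The standard obstacle, $\gamma$, appears only as the coefficient of the integral $\Gamma$. When $\gamma=0$, the correction is elementary and bounded. The standard analysis requires two conditions for this, $\alpha_1=\alpha_3$ and $\alpha_2=\alpha_4$ [8].

As a check, take a single front with $k_0=0$ and $\theta_0=0$, and write $q=\ln\psi$. Then $\Gamma=-k_1p_0\ln p_0$, and the coefficient of $qu_x$ in $\Phi_x$ is $\sigma+\gamma=\alpha_1-2\alpha_2-\alpha_3+2\alpha_4$. This is the known single-front value [6-8].

## 8. Front velocities and the third-order obstacle

For $\Delta\neq0$, Eq. (7.5) validates the Normal Form for $|t|\ll|\varepsilon|^{-3}$. We now show that the freedom in the expansion cannot extend this range. Fix the $k_i$ and $\delta_i$, let $\varepsilon\to0$, and set $T=|\varepsilon|^{-3}$. Let $w$ be any solution that obeys Eqs. (6.9) and (6.10).

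Consider the front $(i,j)$ on the time interval $I=[-T,-T/2]$ if $j=i+1$, or on $I=[T/2,T]$ if $(i,j)=(0,M)$. Define its position, $\xi(t)$, by $\theta_i=\theta_j$, and let $\ell=|\varepsilon|^{-1}$. In the strip $|x-\xi(t)|\le\ell$, $t\in I$, Eq. (2.3) holds with an error $O(|\varepsilon|T+\ell)=o(T)$. All the other $p_l$ are therefore $O(e^{-cT})$ there. Up to such errors, $u=U(x-\xi)$ in the strip, where

$$U'=(U-k_i)(k_j-U),\qquad U(0)=\tfrac12(k_i+k_j).$$

In addition, $h\le Ce^{-c|x-\xi|}$. Eq. (6.9) now gives

$$\mathcal M(t)\equiv\int_{\xi-\ell}^{\xi+\ell}z\,dx=(k_i+k_j)\ell+O(\varepsilon),\tag{8.1}$$

$$\int_{\xi-\ell}^{\xi+\ell}D\,dx=\frac92\int_{k_i}^{k_j}(U-k_i)^2(k_j-U)^2dU+O(\varepsilon)=\frac3{20}(k_j-k_i)^5+O(\varepsilon).\tag{8.2}$$

At the edges of the strip, $z$ equals $k_i$ or $k_j$, and $z_x$ and $z_{xx}$ vanish, up to $O(e^{-c\ell})$. Integrating Eq. (4.5) across the strip yields

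$$\mathcal M'=(k_j-k_i)\xi'+\Omega(k_j)-\Omega(k_i)+\tfrac3{20}\varepsilon^3\Delta(k_j-k_i)^5+O(\varepsilon^4).$$

By Eq. (8.1), the mean of $\mathcal M'$ over $I$ is $O(\varepsilon^4)$. Hence the mean of $-\xi'$ is

$$V_{ij}=\Omega[k_i,k_j]+\tfrac3{20}\,\varepsilon^3\Delta\,(k_j-k_i)^4+O(\varepsilon^4).\tag{8.3}$$

One may try to absorb the new term by changing the Normal Form and the wave numbers. For $M\le2$, there are enough wave numbers to fit all the velocities. We therefore take $M=3$, and allow any Normal Form in which each order is a finite linear combination of the $S_n$. Precisely, its dispersion relation $\tilde\Omega(k;\varepsilon)$ is smooth, equals $k^2$ at $\varepsilon=0$, and has Taylor coefficients in $\varepsilon$ that are polynomials in $k$.

Let $\tilde u$ be a three-wave solution of this Normal Form, with wave numbers $\tilde k_i$ and shifts that depend on $\varepsilon$ in an arbitrary manner. Suppose that, along some sequence $\varepsilon\to0$,

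$$\sup_{|t|\le T,\ x\in\mathbb R}|w-\tilde u|\to0.\tag{8.4}$$

At $t=0$, the limits $x\to\pm\infty$ show that the $\tilde k_i$ are bounded. Moreover, $\exp\int_0^x\tilde u\,dx'=\sum_i\tilde p_i(0,0)e^{\tilde k_ix}$ converges to $\sum_ip_i(0,0)e^{k_ix}$. By the linear independence of exponentials, $\tilde k_i\to k_i$, and the differences of the shifts converge as well.

The argument based on Eq. (2.3) then applies to $\tilde u$. If $\tilde\xi(t)$ is the position of its front $(i,j)$, then $\tilde u(t,\tilde\xi+y)\to U(y)$, uniformly for $t\in I$ and bounded $y$. On the other hand, Eq. (8.4) gives $\tilde u(t,\xi(t))\to U(0)$. Since $\tilde u$ and $U$ are strictly increasing in $x$, $\xi-\tilde\xi\to0$ uniformly on $I$. The four velocities of $\tilde u$ must therefore satisfy

$$\tilde v_{ij}=V_{ij}+o(\varepsilon^3).\tag{8.5}$$

It is convenient to normalize $\tilde\Omega$. Let $k_*=O(\varepsilon)$ be its critical point near zero, and let $a=2/\tilde\Omega''(k_*)$. Replace $\tilde\Omega(k)$ by $\{\tilde\Omega(ak+k_*)-\tilde\Omega(k_*)\}/a$, and $\tilde k_i$ by $(\tilde k_i-k_*)/a$. This changes neither the velocities nor the limits of the wave numbers. The Taylor coefficients $\tilde\Omega_n(k)$, $n\ge1$, are now polynomials divisible by $k^3$.

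Let $n$ be the first of the indices 1, 2 for which $\tilde\Omega_n\ne\mu_nk^{n+2}$. If there is none, let $n=3$. With $\chi=\tilde\Omega_n-\mu_nk^{n+2}$,

$$\tilde v_{ij}=\Omega[\tilde k_i,\tilde k_j]+\varepsilon^n\chi[k_i,k_j]+o(\varepsilon^n).\tag{8.6}$$

We need a combination of the velocities that is insensitive to the difference between $\tilde k_i$ and $k_i$. Besides $Z$ of Eq. (3.4), define

$$Z_1=\tfrac12(v_{01}-v_{12}-v_{23}+v_{03}),\quad Z_2=\tfrac12(v_{01}+v_{12}-v_{23}-v_{03}),\quad Z_3=\tfrac12(v_{01}+v_{12}+v_{23}+v_{03}).$$

For $v_{ij}=\Omega[k_i,k_j]$ one has

$$Z_1=\tfrac12(k_0-k_2)\{\Omega[k_0,k_1,k_2]+\Omega[k_0,k_2,k_3]\},\quad Z_2=\tfrac12(k_1-k_3)\{\Omega[k_0,k_1,k_3]+\Omega[k_1,k_2,k_3]\}.$$

With $K=\sum_ik_i$ and $W=(k_0-k_2)(k_1-k_3)\neq0$, it follows that

$$Z=W\{\varepsilon\mu_1+\varepsilon^2\mu_2K+O(\varepsilon^3)\},\quad Z_1Z_2=W\{1+\tfrac32\varepsilon\mu_1K+O(\varepsilon^2)\},\quad Z_3=K+O(\varepsilon).$$

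Consequently, on these velocities the combination

$$\Xi(v)=Z-Z_1Z_2\left\{\varepsilon\mu_1+\varepsilon^2\left(\mu_2-\tfrac32\mu_1^2\right)Z_3\right\}\tag{8.7}$$

equals $\varepsilon^3J(k,\varepsilon)$, with $J$ continuous. Replacing $k_i$ by $\tilde k_i$ changes it by only $o(\varepsilon^3)$. The gradient of $\Xi$ with respect to $v$ is that of $Z$, up to $O(\varepsilon)$. Eqs. (3.4) and (8.6) therefore give

$$\Xi(\tilde v)=\varepsilon^3J(k,0)+\varepsilon^nW\chi[k_0,k_1,k_2,k_3]+o(\varepsilon^n).\tag{8.8}$$

To evaluate $\Xi(V)$, write

$$(k_j-k_i)^4=5(k_i^4+k_j^4)-4\,\frac{k_j^5-k_i^5}{k_j-k_i}+10k_i^2k_j^2.$$

The first term does not contribute to $Z$. By Eq. (3.4), the second contributes $-4W\sum_{i\le j}k_ik_j$. The third contributes $10W(k_0+k_2)(k_1+k_3)$. Thus, by Eq. (8.3),

$$\Xi(V)=\varepsilon^3J(k,0)+\tfrac3{10}\varepsilon^3\Delta W\Big\{5(k_0+k_2)(k_1+k_3)-2\sum_{i\le j}k_ik_j\Big\}+o(\varepsilon^3).\tag{8.9}$$

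Eqs. (8.5), (8.8) and (8.9) force $\Pi(k_0,\dots,k_3)=0$, where

$$\Pi=\begin{cases}\chi[k_0,k_1,k_2,k_3],&n=1,2,\\[4pt]\chi[k_0,k_1,k_2,k_3]+\tfrac35\Delta\sum_{i\le j}k_ik_j-\tfrac32\Delta(k_0+k_2)(k_1+k_3),&n=3.\end{cases}\tag{8.10}$$

This polynomial depends only on the $\alpha_i$ and on the chosen Normal Form, and it is not identically zero. For $n=1,2$, the reason is that $\chi$ has degree at least three. For $n=3$, the first two terms are symmetric in the wave numbers, whereas the last is not. Both reasons remain valid under the restriction $k_0=0$. We have proved the second main result.

*Let $\Delta\ne0$. For every Normal Form of the class described above, there is a nonzero polynomial $\Pi$ with the following property. If $k_0<\dots<k_3$ satisfy $\Pi\ne0$, and the $\delta_i$ are fixed, there is a $c>0$ such that, for all small $\varepsilon\neq0$, the three-wave solution $w$ of Section 6 obeys*

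$$\sup_{|t|\le|\varepsilon|^{-3},\ x\in\mathbb R}|w-\tilde u|\ge c\tag{8.11}$$

*for every three-wave solution $\tilde u$ of that Normal Form.*

Nothing has been assumed about the structure of $w-\tilde u$. Hence, neither nonlocal terms nor explicit dependence on $x$ and $t$ in the higher-order corrections can remove this obstacle, as long as the corrections are to remain small.

## 9. Concluding comments

For multiple-front solutions, the integrable Normal Form proposed in [8] can always be continued through second order. It can be continued to all orders if and only if $\alpha_4(\alpha_3-\alpha_2)(\alpha_3-2\alpha_2)=0$. The reason is that the velocities generated by symmetries have the Rankine-Hugoniot form, Eq. (3.3), and the true velocities depart from this form in third order.

The new obstacle is independent of the standard one. The KdV-Burgers equation ($\alpha_1=\alpha_2=\alpha_3=0$, $\alpha_4=1$) has $\gamma\ne0$, but $\Delta=0$ and $\Omega=k^2$. For weak dispersion, it therefore has exact solutions in which any number of fronts merge, and which stay within $O(\varepsilon)$ of the corresponding Burgers solutions for all times. Conversely, the coefficients $(\alpha_1,\dots,\alpha_4)=(0,0,1,2)$ give $\gamma=0$, but $\Delta\neq0$.

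Eq. (4.1) has been taken as exact. In a physical derivation, terms of orders $\varepsilon^2$ and $\varepsilon^3$ would be added to it, and would have to be included in the computation of $\Omega$ and $\Delta$. The series in Eq. (6.8) has been shown to be asymptotic. Its convergence, and the stability of the solutions under changes of initial data, are not addressed here.
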